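# Positive product formulas for Dunkl–Bessel functions of rank two

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $W$ be a finite reflection group with closed chamber $C$ and multiplicity function $k\ge0$. Let $J(x,\lambda)$ be its Bessel function, the $W$-average of the Dunkl kernel. We say that **(P)** holds if for all $x,y\in C$ there is a probability measure $\nu_{x,y}$ on $\{z\in C:|z|\le|x|+|y|\}$ such that

$$J(x,\lambda)J(y,\lambda)=\int J(z,\lambda)\,d\nu_{x,y}(z)\qquad\text{for all complex }\lambda .$$

A long-standing conjecture says that (P) always holds [R03, RV04, RV]. Rösler and Voit [RV04] conjecture the same for Heckman–Opdam functions. In type $A$, with $\beta=2k$, these statements say that $\beta$-addition and $\beta$-multiplication of spectra are probability measures. They form the continuous part of Conjecture 2.1 of Gorin and Marcus [GM].

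**Previous results.** To my knowledge, the following is what is known beyond rank one.

- (P) holds for the discrete set of multiplicities that come from symmetric spaces.
- It holds for $k=1$ and every $W$ (Biane, Bougerol and O'Connell [BBO]).
- In type $B_n$ it holds on three half-lines in the multiplicity plane (Rösler [R07]).
- Rösler [R03] proved a radial version for all $W$ and $k$. Amri [A] treated type $A$ when one argument is a multiple of the first fundamental weight.
- Bakry and Zribi [BZ] proved the compact $A_2$ analogue, using a model that exists for $k>1/2$. I regard the range $k\ge1/2$ of Theorem A as essentially theirs.

Write $\hat P_\lambda=P_\lambda/P_\lambda(1,1,1)$ for the normalized Jack polynomials in three variables with parameter $\alpha=1/k$.

**Theorem A.** *Let $k>0$ and $x,y\in(0,\infty)^3$. There is a probability measure $\nu$ on $\{z:|\log z|\le|\log x|+|\log y|\}$ such that*

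$$\hat P_\lambda(x)\hat P_\lambda(y)=\int\hat P_\lambda\,d\nu\quad\text{for all partitions }\lambda .$$

*Both conjectures above hold for $A_2$ and all $k\ge0$. In particular, $\beta$-addition and $\beta$-multiplication of $3\times3$ spectra are probability measures for every $\beta>0$.*

**Theorem B.** *Let $W$ be dihedral of order $2m$, with multiplicity $k$ ($m$ odd) or $(k_1,k_2)$ ($m$ even). Then (P) holds in each of the following cases:*

1. *$m$ is odd and $k\ge3/2$;*
2. *$m$ is even, $k_1,k_2\ge1/2$ and $k_1+k_2\ge3/2$;*
3. *$m=6$ (type $G_2$) and $k_1,k_2\ge1/2$;*
4. *$m=4$ (type $B_2$) and $\max(k_1,k_2)\ge1/2$.*

Theorem A settles the conjectures for $A_2$. Theorem B proves (P) for **every** group of rank two when the multiplicities are at least $3/2$. For each $m\ge4$ it gives, as far as I know, the first open set of multiplicities where (P) holds. I do not settle the remaining small multiplicities for $m\ge4$, or higher rank.

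**Method.** Koornwinder [K] proves an addition formula by reading it as a connection formula and splitting the connection into simple steps. His Remark 2.1 observes that it suffices to know the formula on an infinite discrete set of parameters, because both sides are rational. We apply this observation to harmonic polynomials in three vectors. In a loose parallel with his splitting, we connect dimension $2K+2$ with dimension $2pK+2$ in $p$ steps, each of which is a Markov operator (§2). This gives Theorem B(1)–(3) (§3). A continuation lemma (§4) then carries positivity below $k=1/2$, where the natural densities are no longer integrable (§§5–6).

We use the following standard facts [DX, R03]. The part $J_n$ of $J$ of degree $n$ in $\lambda$ is a $W$-invariant polynomial in $x$. Its coefficients are rational in $k$ and regular for $k\ge0$, and $|J_n|\le(|x||\lambda|)^n/n!$. By weak compactness, *the set of $(k,x,y)$ for which $\nu_{x,y}$ exists is therefore closed.*

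## 2. A connection formula

Fix an integer $p\ge1$, a real $K>0$ and angles $\phi_1,\phi_2,\phi_3$. Put $\phi_{ab}=\phi_a-\phi_b$.

### A Markov chain

Write a Hermitian $3\times3$ matrix as $G=g+i\omega$ with $g,\omega$ real, and put

$$v=(\omega_{23},\omega_{31},\omega_{12})^T,\qquad \Sigma=\operatorname{adj}g-vv^T=\operatorname{Re}\operatorname{adj}G .$$

The restriction of $G$ to real vectors $e,e'$ has determinant $(e\times e')^T\Sigma(e\times e')$. Hence $G\ge0$ if and only if $g\ge0$ and $\Sigma\ge0$.

For $d\ge3$, let $\pi_d$ be the law on the unit ball of $\mathbb R^3$ with density proportional to $(1-|\eta|^2)^{(d-5)/2}$. For $d=3$ this means the uniform law on the sphere. For integer $d$ it is the law of three coordinates of a uniform point of $S^{d-1}$. Its odd moments vanish, and

$$\mathbb E(a\cdot\eta)^{2j}=|a|^{2j}\,(1/2)_j/(d/2)_j. \tag{1}$$

Define two moves on positive semidefinite matrices.

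- $R$ replaces $G_{ab}$ by $e^{i\phi_{ab}}G_{ab}$.
- $T_c$, for $0<c\le1$, keeps $g$ and replaces $v$ by $v'=sv+\sqrt{1-s^2}\,\Sigma^{1/2}\eta$. Here $\eta\sim\pi_{2K}$, and $s\in(-1,1)$ is independent of $\eta$ with density proportional to $(1+s)^c(1-s^2)^{K-1}$.

By Cauchy–Schwarz, $(a\cdot v')^2\le a^T(\operatorname{adj}g)a$, so $T_c$ preserves semidefiniteness.

We also regard the moves as operators on polynomials in the entries of $G$. They preserve multidegree, where $G_{ab}$ counts once for the index $a$ and once for $b$. By (1), the coefficients of $T_c$ are rational in $K$ and regular for $\operatorname{Re}K>0$.

Start at the all-ones matrix $\mathbf 1$ and apply, in this order,

$$R,\ T_{(p-1)/p},\ R,\ T_{(p-2)/p},\ \dots,\ T_{1/p},\ R .$$

Let $g^\phi$ be the real part of the final matrix. This chain exists for $K\ge3/2$.

It also exists if $p\le3$ and $K\ge1$. At the first $T$-move, $G$ has rank one, so $\Sigma=0$. Its real part is singular, so $G$ is still singular at the second $T$-move, and there $\operatorname{rank}\Sigma\le2$. We may then take $\eta$ in a two-dimensional disc, where a law with moments (1) exists for all $d\ge2$.

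Call a polynomial on $(\mathbb R^N)^3$ *spherical of degrees $(n_a)$* if it is $O(N)$-invariant, and harmonic and homogeneous of degree $n_a$ in the $a$-th vector. We regard it as a polynomial in the Gram matrix.

**Proposition 1.** *Let $K\ge2$ be an integer. Let $u$ be spherical of degrees $(n_a)$ in dimension $N=2K+2$, and let $U$ be spherical of degrees $(pn_a)$ in dimension $D=2pK+2$. If $u(\mathbf 1)=U(\mathbf 1)$, then*

$$\mathbb E\,u(g^\phi)=U\big((\cos\phi_{ab})\big).$$

The proof is modelled on the compatibility of trigonometric Knizhnik–Zamolodchikov equations with difference equations [TV], but uses no result from that theory.

**Proof.** Identify $\mathbb R^N$ with $\mathbb C^{K+1}$, with complex structure $I$. Let $V$ be the space of real $\mathrm U(K+1)$-invariant polynomials in $X_1,X_2,X_3$ that are harmonic and homogeneous of degree $n_a$ in $X_a$. Give it the inner product of $L^2((S^{N-1})^3)$. Its elements are polynomials in the Hermitian Gram matrix $G$, where $\omega_{ab}=X_a\cdot IX_b$.

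Let $L_\mu$ run through the basis $E_{ij}-E_{ji}$ of $\mathfrak{so}(N)$, which we declare orthonormal. A superscript $(a)$ denotes the action on $X_a$. Put

$$Z_a=I^{(a)},\qquad \Omega_{ab}=\sum_\mu L_\mu^{(a)}L_\mu^{(b)},\qquad \mathcal C=-\tfrac12\sum_{a,b}\Omega_{ab}.$$

These operators preserve $V$. The $Z_a$ are skew, $\sum Z_a=0$ on $V$, and $R=\exp(\sum\phi_aZ_a)$. The $\Omega_{ab}$ are symmetric and commute with $\mathcal C$.

*Step 1: diagonalizing $T_c$.* Acting on all vectors at once, the $L_\mu$ kill $g$. For $\omega=X\cdot IY$ they satisfy

$$\tfrac12\sum L_\mu^2\,\omega=-2K\omega,\qquad \tfrac12\sum(L_\mu\omega)^2=|X|^2|Y|^2-(X\cdot Y)^2-\omega^2 .$$

Every linear form in $v$ is such an $\omega$, with $X,Y$ real linear combinations of the $X_a$. Hence

$$-\mathcal C=\sum_{i,j}\Sigma_{ij}\partial_{v_i}\partial_{v_j}-2K\,v\cdot\partial_v .$$

Fix $g>0$ and put $v=(\operatorname{adj}g)^{1/2}y$. Then $-\mathcal C$ is the Laplacian of $S^{2K}$ acting on functions of three coordinates $y$. Also $T_c$ is convolution on $S^{2K}$ with the normalized kernel $(1+n\cdot n')^c$.

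So $V=\bigoplus V_l$, where $\mathcal C=l(l+2K-1)$ on $V_l$. Elements of $V_l$ have parity $(-1)^l$ in $v$, and $V_0+\dots+V_l$ consists of the elements of degree at most $l$ in $v$. By the Funk–Hecke and Chu–Vandermonde formulas, $T_c$ acts on $V_l$ by the scalar

$$\rho_l={}_2F_1(-l,l+2K-1;2K+c;1)=\frac{c(c-1)\cdots(c-l+1)}{(2K+c)_l}.$$

The derivation $Z_a$ exchanges $g_{ab}$ and $\omega_{ab}$ up to sign, for $b\neq a$. It therefore reverses parity in $v$ and raises the degree in $v$ by at most one. Being skew, it maps $V_l$ into $V_{l-1}+V_{l+1}$.

*Step 2: a differential equation carried along the chain.* Put $\Lambda_a=n_a(n_a+2K)$, so that $\Omega_{aa}=-\Lambda_a$. For $\{a,b,e\}=\{1,2,3\}$ put

$$q_{ab}=\tfrac12(\Lambda_a+\Lambda_b-\Lambda_e),\qquad O_{ab}=\Omega_{ab}-q_{ab}.$$

Then $\sum_{a<b}O_{ab}=-\mathcal C$. Also $O_{ab}=0$ on $V_0$, since $L_\mu^{(a)}+L_\mu^{(b)}=-L_\mu^{(e)}$ there. Define

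$$\Theta_a=\tfrac12[\mathcal C,Z_a]=\tfrac12\sum_{b\ne a}[Z_a,\Omega_{ab}],\qquad H_a^\pm(c)=\sum_{b\ne a}\cot\phi_{ab}\,O_{ab}+(c+K)Z_a\pm\Theta_a .$$

We claim that

$$T_cH_a^+(c)=H_a^-(c)T_c,\qquad RH_a^-(c)=H_a^+(c)R. \tag{2}$$

On the block $V_l\to V_{l+1}$ we have $\Theta_a=(l+K)Z_a$. On the block $V_{l+1}\to V_l$ we have $\Theta_a=-(l+K)Z_a$. Since $T_c$ commutes with $O_{ab}$, the first identity reduces to $(2K+c+l)\rho_{l+1}=(c-l)\rho_l$.

For the second, put $\Omega(t)=e^{tZ_a}\Omega_{ab}e^{-tZ_a}$. Since $Z_a+Z_b$ commutes with $\Omega_{ab}$, conjugation by $R$ sends $\Omega(t)$ to $\Omega(t+\phi_{ab})$. So we need

$$\cot t\,\big(\Omega(t)-\Omega(0)\big)=\tfrac12\big(\Omega'(t)+\Omega'(0)\big).$$

The eigenvalues of $\operatorname{ad}I$ are $0,\pm2i$, so $\Omega(t)$ is a combination of $1$ and $e^{\pm2it}$. Each of these satisfies the identity. This proves (2).

Put $\Psi_0=u$, $\Psi_j=T_{j/p}R\Psi_{j-1}$ and $\partial_a=\partial/\partial\phi_a$. We have $H_a^-(0)u=0$ and $\partial_aR=Z_aR$. Induction using (2) gives

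$$p^{-1}\partial_a\Psi_j=H_a^-(j/p)\Psi_j. \tag{3}$$

*Step 3: the system closes at $c=1$.* For $c=1$ we have $\rho_l=0$ when $l\ge2$. Hence $\Psi_p=\psi_0+\chi$ with $\psi_0\in V_0$ and $\chi\in V_1$.

Let $\delta\in V_0$ represent evaluation at $\mathbf 1$ on $V_0$. The move $T_1$ fixes $\mathbf 1$, and $\chi(\mathbf 1)=0$ by parity. Therefore

$$\psi(\phi):=\mathbb E\,u(g^\phi)=\langle\delta,\psi_0\rangle .$$

Put $f_a=Z_a\delta\in V_1$ and $\ell(f)=(2K+1)\langle f,\chi\rangle$. The $V_0$- and $V_1$-components of (3) give

$$p^{-1}\partial_b\psi=-\ell(f_b),\qquad p^{-1}\partial_a\chi=Z_a\psi_0+\sum_{b\ne a}\cot\phi_{ab}\,O_{ab}\chi. \tag{4}$$

The bilinear form $(L,L')\mapsto\langle\delta,L^{(a)}L'^{(b)}\psi_0\rangle$ on $\mathfrak{so}(N)$ is invariant, so it is a multiple of the inner product. Its trace is $q_{ab}\psi$, and $|I|^2/\dim\mathfrak{so}(N)=1/(2K+1)$. Thus $(2K+1)\langle f_b,Z_a\psi_0\rangle=-q_{ab}\psi$.

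Moreover $O_{ae}f_b=Z_bO_{ae}\delta=0$. Since $\sum f_a=0$, it follows that $O_{ab}f_b=-O_{ab}f_a$. So (4) yields

$$(p^{-2}\partial_a\partial_b-q_{ab})\psi=\cot\phi_{ab}\;\ell(O_{ab}f_a)\qquad(a\ne b).$$

Finally $\sum_{b\ne a}O_{ab}f_a=-\mathcal Cf_a=-2Kf_a$. Hence

$$\sum_{b\ne a}\tan\phi_{ab}\,(\partial_a\partial_b-p^2q_{ab})\psi=2pK\,\partial_a\psi\qquad(a=1,2,3). \tag{5}$$

*Step 4: uniqueness.* The system (5) depends only on $pK$ and the $pn_a$. Applying Steps 1–3 with $(1,pK,pn_a)$ in place of $(p,K,n_a)$ shows that $U((\cos\phi_{ab}))$ also solves it.

The difference of the two solutions is analytic, vanishes at $0$, and is killed by $\sum\partial_a$. Suppose it is nonzero, and let $P$ be its lowest homogeneous part, of degree $d\ge1$. Then (5) gives

$$2pK\,\partial_aP=\sum_b(\phi_a-\phi_b)\partial_b\partial_aP=-(d-1)\partial_aP .$$

So all $\partial_aP$ vanish, a contradiction. ∎

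## 3. Dihedral groups

Put $(p,K)=(m,k)$ for odd $m$, and $(p,K)=(m/2,k_1+k_2)$ for even $m$. Keep $N=2K+2$ and $D=2pK+2$. In polar coordinates the Dunkl weight is, respectively,

$$w=r^{D-2}|\sin m\theta|^{2k}\qquad\text{or}\qquad w=r^{D-2}|\sin p\theta|^{2k_1}|\cos p\theta|^{2k_2}.$$

Use coordinates $r$ and $t=\cos m\theta$ on $C$. The invariant polynomials are generated by $r^2$ and $r^mt$. Let $\sigma$ be the normalized angular part of $w$, and let $h_j(t)$ be its orthogonal polynomials. Then $r^{mj}h_j(t)$ is Dunkl-harmonic [DX].

The Funk–Hecke formula for the Dunkl kernel [R03, §2] gives

$$\int J(x,\rho e)\,h_j(e)\,d\sigma(e)=b_{mj}(\rho|x|)\,h_j(x/|x|), \tag{6}$$

where $b_d(s)=\Gamma(D/2)(s/2)^{1-D/2}I_{d+D/2-1}(s)$. For integer $D$, the classical formula has the same form and the same $b_d$, with kernel $\exp(\rho\,x\cdot e)$ and a spherical harmonic of degree $d$ on $S^{D-1}$.

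Given $g=g^\phi$, define a random point $(t_1,t_2,t_3)\in[-1,1]^3$ as follows.

- For odd $m$, put $t_a=(g^{1/2}\eta)_a$ with $\eta\sim\pi_N$.
- For even $m$ and $k_1,k_2>1/2$, put $t_a=1-2(g^{1/2}Bg^{1/2})_{aa}$. Here $B$ is a real symmetric $3\times3$ matrix with density proportional to $\det B^{k_1-3/2}\det(1-B)^{k_2-3/2}$ on $0<B<1$.

The moments of $B$ are rational in $k$ and regular for $\operatorname{Re}K>0$. Indeed, the zonal polynomials $C_\kappa(XB)$ span all polynomials in $B$, and by [Mu, Theorem 7.2.10] their means are $C_\kappa(X)(k_1+\frac12)_\kappa/(K+1)_\kappa$.

By $O(3)$-invariance, $\mathbb E[\prod t_a^{j_a}\mid g]$ is a polynomial in $g$ of multidegree $(mj_a/p)$. Since the chain contains $p$ moves $R$,

$$M_j(\phi;k):=\mathbb E\,t_1^{j_1}t_2^{j_2}t_3^{j_3}$$

is a trigonometric polynomial whose frequencies in $\phi_a$ lie in $\{-mj_a,-mj_a+2,\dots,mj_a\}$. Its coefficients are rational in $k$ and regular for $\operatorname{Re}K>0$. This defines $M_j$ for all such $k$.

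**Proposition 2.** *Let $k\ge0$ and $K>0$. Suppose that for every $\phi$ the numbers $M_j(\phi;k)$ are the moments of a probability measure $\Pi_\phi$ on $[-1,1]^3$. Then (P) holds.*

**Proof.** Choose $\xi_1,\xi_2\in\mathbb R^2$ with density proportional to

$$|\det(\xi_1,\xi_2)|^{D-2}e^{-(|\xi_1|^2+|\xi_2|^2)/2}.$$

Their Gram matrix is Wishart with $D$ degrees of freedom, and their moments are polynomials in $D$. Put $\xi_3=\xi_1+\xi_2$ and write $\xi_a=r_ae^{i\phi_a}$. Draw $(t_a)$ from $\Pi_\phi$, which depends weakly continuously on $\phi$. Let $x_a\in C$ have coordinates $(r_a,t_a)$. Then $|x_3|\le|x_1|+|x_2|$.

Let $\gamma$ be the probability measure on $C$ with density proportional to $e^{-|x|^2/2}w$. We claim that for invariant polynomials $f_1,f_2$,

$$\mathbb E\,f_1(x_1)f_2(x_2)J(x_3,\lambda)=\prod_{a=1}^2\int f_a(x)J(x,\lambda)\,d\gamma(x). \tag{7}$$

Expand both sides in homogeneous parts in $\lambda$, using the bound on $J_n$. Each part is rational in $k$. On the left this holds because $M_j\prod r_a^{mj_a}$ is a polynomial in $\xi_1,\xi_2$. So it suffices to prove (7) for positive integer multiplicities with $K\ge2$.

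For these, define $t(X)$ on $S^{N-1}$ as follows. For odd $m$ it is the first coordinate. For even $m$ it is $1-2|X'|^2$, where $X'$ consists of the first $2k_1+1$ coordinates. Then $t(X)$ has the law of $t$ under $\sigma$, and $h_j(t(X))$ is a spherical harmonic of degree $mj/p$.

Given $g$, the point $(t_a)$ has the law of $(t(OX_a))$, where the $X_a$ have Gram matrix $g$ and $O\in O(N)$ is Haar distributed. Hence $u(g)=\mathbb E[\prod h_{j_a}(t_a)\mid g]$ is spherical of degrees $(mj_a/p)$, and

$$u(\mathbf 1)=\kappa:=\int h_{j_1}h_{j_2}h_{j_3}\,d\sigma .$$

Put $d_a=mj_a$. There is a spherical $U$ of degrees $(d_a)$ in dimension $D$ with $U(\mathbf 1)=\kappa$. If $\kappa=0$, take $U=0$. Otherwise the $d_a/p$, and hence the $d_a$, have even sum and satisfy the triangle inequalities. Then take a multiple of $\int_{S^{D-1}}\prod C_{d_a}^{pK}(Y_a\cdot e)\,de$. This is nonzero at $Y_1=Y_2=Y_3$ by Dougall's linearization formula for Gegenbauer polynomials.

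Proposition 1 now gives

$$\mathbb E\Big[\prod h_{j_a}(t_a)\,\Big|\,\xi\Big]=U\big((\cos\phi_{ab})\big).$$

It is enough to take $f_a=r^{s_a}h_{j_a}(t)$ and $\lambda=\rho e$, and to integrate (7) against each $h_{j_3}(e)\,d\sigma(e)$. By (6), we must show that

$$\mathbb E\big[r_1^{s_1}r_2^{s_2}\,b_{d_3}(\rho r_3)\,U(\hat\xi_1,\hat\xi_2,\hat\xi_3)\big]=\kappa\prod_{a=1}^2\mathbb E\big[r_a^{s_a}b_{d_a}(\rho r_a)\big],$$

where $\hat\xi_a=\xi_a/r_a$. Only Gram matrices occur here, so we may take $\xi_1,\xi_2$ to be independent standard Gaussian vectors in $\mathbb R^D$. The classical Funk–Hecke formula gives

$$b_{d_3}(\rho r_3)\,U(\hat\xi_1,\hat\xi_2,\hat\xi_3)=\int_{S^{D-1}}\exp\big(\rho\,e\cdot(\xi_1+\xi_2)\big)\,U(\hat\xi_1,\hat\xi_2,e)\,de .$$

Apply it again in $\hat\xi_1$ and in $\hat\xi_2$, and use $U(e,e,e)=\kappa$. This proves (7).

Return to the given $k$. All the measures involved have Gaussian tails. Taking $\lambda=0$ in (7) therefore shows that $(x_1,x_2)$ has law $\gamma\otimes\gamma$. The products $f_1f_2$ span a dense subspace of $L^2(\gamma\otimes\gamma)$, so

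$$\mathbb E[J(x_3,\lambda)\mid x_1,x_2]=J(x_1,\lambda)J(x_2,\lambda).$$

Using a countable dense set of $\lambda$, we see that the conditional law of $x_3$ is the required measure for almost all $(x_1,x_2)$. Closedness gives all pairs. ∎

When $K\ge3/2$, or $p\le3$ and $K\ge1$, the chain supplies $\Pi_\phi$, provided $k_1,k_2>1/2$ in the even case. Closedness adds the boundary values. **This proves Theorem B(1)–(3).**

## 4. Positivity below $k=1/2$

The next lemma is a variant of Landau's argument for Dirichlet integrals.

**Lemma 3.** *Let $dy$ be a positive $\sigma$-finite measure. Let $\varphi(y,s)$ and $\eta(y,s)$ be measurable and, for almost every $y$, smooth in $s\in[-1,1]$, with $s$-derivatives satisfying*

$$\varphi'\ge0,\qquad\varphi''\le0,\qquad\eta'\le0,\qquad\eta''\ge0 .$$

*Assume that $q=(1-s^2)e^\varphi$ is bounded. Suppose that*

$$\mathcal I(k)=(2k-1)\iint q^{k-3/2}e^{\eta}\,ds\,dy$$

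*is finite for $k>1/2$ and extends holomorphically to $\operatorname{Re}k>0$. Then $\mathcal I(k)\ge0$ for all $k>0$.*

**Proof.** After rescaling we may assume $q\le1$. For $k>1/2$ and smooth $F$, two integrations by parts give

$$(2k-1)\int_{-1}^1(1-s^2)^{k-\frac32}F=2k\int_{-1}^1(1-s^2)^{k-\frac12}F+\frac1{2k+1}\int_{-1}^1(1-s^2)^{k+\frac12}F'' .$$

Take $F=e^{\eta-\epsilon\varphi}$, where $\epsilon=\frac12+(1-k)$. Then

$$\frac{\mathcal I(k)}k=\iint q^{-\epsilon}e^\eta\left[2(1-s^2)+(1-s^2)^2\,\frac{(\epsilon\varphi'-\eta')^2+\eta''-\epsilon\varphi''}{k(2k+1)}\right]ds\,dy .$$

The integrand is a power series in $1-k$ with nonnegative coefficients. By Tonelli's theorem, $\mathcal I(k)/k=\sum a_n(1-k)^n$ for $1/2<k\le1$, with all $a_n\ge0$. This is the Taylor series of a function holomorphic in $|k-1|<1$. It therefore represents that function for all $0<k\le1$. ∎

## 5. Proof of Theorem A

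### The measure

For a doubly stochastic $3\times3$ matrix $M$ with two of its rows denoted $u,v$, put

$$Q=2\sum_{i<j}u_iv_iu_jv_j-\sum_i u_i^2v_i^2 .$$

Fix $v$ with positive entries. Completing the square on the plane $\sum u_i=1$ gives

$$Q=v_1v_2v_3-q_v\big(u-\tfrac12(1-v)\big), \tag{8}$$

where $q_v$ is positive definite, with determinant $4v_1v_2v_3$ in the coordinates $u_1,u_2$. In particular $Q$ is unchanged by $u\mapsto1-u-v$, so it does not depend on the choice of rows.

If an entry of $M$ vanishes, then $Q\le0$. So $\mathcal U=\{M:Q>0\}$ is a bounded open set in a four-dimensional affine space, and $Q=0$ on its boundary. Fixing one row slices $\mathcal U$ into the ellipses given by (8). Integrating over these and then over $v$ gives

$$\int_{\mathcal U}Q^{k-3/2}\,dM=\frac{\pi\,\Gamma(k)^3}{(2k-1)\,\Gamma(3k)}\qquad(k>1/2). \tag{9}$$

Let $\mu_k$ be the corresponding probability measure. It was introduced by Dunkl and Życzkowski [DZ].

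By Heron's formula, $Q\ge0$ says that the numbers $\sqrt{u_iv_i}$ are the sides of a triangle. Equivalently, $M=(|U_{ij}|^2)$ for some unitary $U$. Regard $x,y$ as diagonal matrices, and let $z=z(M)$ be the spectrum of $U^*xUy$. Its elementary symmetric functions are

$$e_1(z)=\sum x_iM_{ij}y_j,\qquad \frac{e_2(z)}{e_3(z)}=\sum x_i^{-1}M_{ij}y_j^{-1},\qquad e_3(z)=e_3(x)e_3(y). \tag{10}$$

The triangle inequality in the symmetric space of positive matrices gives $|\log z|\le|\log x|+|\log y|$.

### The case $k>1/2$

The argument here is close to that of [BZ]. The Jack polynomial $P_\lambda$ is an eigenfunction of

$$\mathcal D=\sum_i(x_i\partial_i)^2+k\sum_{i<j}\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j).$$

Its eigenvalue $\sum\lambda_i^2+2k(\lambda_1-\lambda_3)$ is strictly increasing in the dominance order [Mac, VI.10].

For $i<j$, fix the remaining row of $M$ and identify the ellipse affinely with the unit disc, with coordinate $\zeta$. Put

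$$\Delta_{ij}=\sum_{a,b}(\delta_{ab}-\zeta_a\zeta_b)\partial_{\zeta_a}\partial_{\zeta_b}-2k\,\zeta\cdot\partial_\zeta .$$

The conditional density on the disc is proportional to $(1-|\zeta|^2)^{k-3/2}$. The divergence theorem therefore gives $\int\Delta_{ij}F\,d\mu_k=0$ for polynomials $F(M)$.

We claim that for symmetric polynomials $f$,

$$\Big(\mathcal D_x+\sum_{i<j}\frac{2x_ix_j}{(x_i-x_j)^2}\Delta_{ij}\Big)f(z)=(\mathcal Df)(z). \tag{11}$$

First let $k=1$. On positive Hermitian matrices $X=U^*xU$, the invariant metric is

$$\operatorname{tr}(X^{-1}dX)^2=\sum_i\frac{dx_i^2}{x_i^2}+2\sum_{i<j}\frac{(x_i-x_j)^2}{x_ix_j}\,|(dU\,U^*)_{ij}|^2 .$$

Mixing rows $i,j$ of $U$ moves row $i$, up to phase, over a sphere $\mathbb{CP}^1=S^2$. This sphere projects affinely onto the ellipse. The squares of the two off-diagonal generators sum to $4\Delta_{S^2}$, which is $4\Delta_{ij}$ on functions of $M$. So the operator on the left of (11) is the Laplace–Beltrami operator, and (11) expresses its invariance under $X\mapsto y^{1/2}Xy^{1/2}$.

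Both sides of (11) are affine in $k$, and the coefficients of $k$ are derivations in $f$. It remains to compare these coefficients on $e_1$, $e_2/e_3$ and $e_3$. For $e_1$, put $m_i=(My)_i$. The pair $(i,j)$ contributes on the left

$$\frac{(x_i+x_j)(x_im_i-x_jm_j)-2x_ix_j(m_i-m_j)}{x_i-x_j}=x_im_i+x_jm_j .$$

The total is $2e_1(z)$, as on the right. The case $e_2/e_3$ follows by inverting $x$ and $y$. For $e_3$ both sides vanish. This proves (11).

Consequently $\Phi(x)=\int P_\lambda(z)\,d\mu_k$ is a symmetric polynomial with the same $\mathcal D$-eigenvalue as $P_\lambda$. By (10), $e_j(z)$ involves only those monomials in $x$ that occur in $e_j(x)$. Hence $\Phi$ is a combination of the $P_\mu$ with $\mu\le\lambda$, and so it is a multiple of $P_\lambda$. Setting $x=(1,1,1)$ gives

$$\int\hat P_\lambda(z)\,d\mu_k=\hat P_\lambda(x)\hat P_\lambda(y). \tag{12}$$

### The case $0<k\le1/2$

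Define a linear functional on symmetric polynomials by $\mathcal L_k(\hat P_\lambda)=\hat P_\lambda(x)\hat P_\lambda(y)$. For $\operatorname{Re}k>0$, the coefficients of $P_\lambda$ have no poles and $P_\lambda(1,1,1)\ne0$ [Mac, VI.10]. So $\mathcal L_k(f)$ is holomorphic there for each fixed $f$.

Let $f\ge0$ on $z(\overline{\mathcal U})$. By (9) and (12),

$$(2k-1)\int_{\mathcal U}f(z)\,Q^{k-3/2}\,dM=\frac{\pi\Gamma(k)^3}{\Gamma(3k)}\,\mathcal L_k(f)\qquad(k>1/2). \tag{13}$$

Choose nonzero $a,b\in\mathbb R^3$ with

$$\sum a_i=\sum a_ix_i=0,\qquad \sum b_j=\sum b_jy_j^{-1}=0 .$$

By (10), $z$ is constant along lines in the direction $ab^T$. Along these lines $Q$ has degree at most three. Indeed, its quartic coefficient is a multiple of $2\sum_{i<j}b_i^2b_j^2-\sum b_i^4$, which vanishes because $\sum b_i=0$.

Each such line therefore meets $\mathcal U$ in at most one interval, and $Q$ vanishes at its ends. Parametrize the interval affinely by $s\in(-1,1)$. Then $Q=(1-s^2)\ell(s)$ with $\ell$ affine and positive, and we choose the orientation so that $\ell'\ge0$. For almost every line $\ell(-1)>0$, since otherwise (9) would diverge at $k=1$.

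Apply Lemma 3 to (13) with $\varphi=\log\ell$ and $\eta=0$, absorbing $f(z)$ into the measure on the set of lines. It gives $\mathcal L_k(f)\ge0$ for all $k>0$. Since $\mathcal L_k(1)=1$, the Stone–Weierstrass and Riesz theorems provide the probability measure $\nu$ on $z(\overline{\mathcal U})$.

### Heckman–Opdam and Bessel functions

For $x_1x_2x_3=1$, the Heckman–Opdam function satisfies $F(\lambda+\rho,\log x)=\hat P_\lambda(x)$, where $\rho=(k,0,-k)$. It is entire in the spectral parameter, and $|F(\lambda,a)|\le\sqrt6\,e^{|\operatorname{Re}\lambda||a|}$ [Op, Proposition 6.1]. Carlson's theorem, applied in each fundamental-weight coordinate, extends the product formula to all complex $\lambda$.

For real $\lambda_1>\lambda_2>\lambda_3>0$ we have $\hat P_{\lfloor n\lambda\rfloor}(e^{a/n})\to J(a,\lambda)$, locally uniformly in $a$ [OO, §4]. Apply the Jack product formula to $e^{a/n}$ and $e^{b/n}$. The laws of $n\log z$ are supported in the ball of radius $|a|+|b|$. Any weak limit point satisfies (P) for these $\lambda$, and hence for all $\lambda$ by analyticity. For $k=0$ both formulas are elementary. ∎

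## 6. Proof of Theorem B(4)

Here $m=4$ and $p=2$. By symmetry and closedness it suffices to treat a fixed $k_2>1/2$ and all $k_1>0$. We verify the hypothesis of Proposition 2. By continuity we may assume that the $\phi_a$ are distinct modulo $\pi$.

The chain has one $T$-move, at which $\Sigma=0$. It gives

$$g=g(\tau)=(1-\tau)\mathbf 1+\tau(\cos2\phi_{ab}),\qquad \tau=\tfrac{1+s}2\sim\mathrm{Beta}(K+\tfrac12,K).$$

This matrix is congruent, by a matrix independent of $\tau$, to $\operatorname{diag}(1-\tau,\tau,\tau)$. So $\det g=c\,\tau^2(1-\tau)$ with $c>0$.

Let $k_1>1/2$ for the moment. Put $A=g^{1/2}Bg^{1/2}$ and $S=g-A$, so that $t_a=2S_{aa}-1$. Since $dS=(\det g)^2\,dB$, the pair $(\tau,S)$ has density proportional to

$$\Big(\frac{\det A}{\tau}\Big)^{k_1-3/2}\tau^{-k_2}\,(\det S)^{k_2-3/2}\qquad\text{on }\{S>0,\ A=g(\tau)-S>0\}. \tag{14}$$

By the matrix beta integral, the total mass of (14) is

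$$c^{K-1}\,\mathrm B(K+\tfrac12,K)\,\frac{\Gamma_3(k_1+\frac12)\,\Gamma_3(k_2+\frac12)}{\Gamma_3(K+1)},\qquad \Gamma_3(a)=\pi^{3/2}\Gamma(a)\Gamma(a-\tfrac12)\Gamma(a-1).$$

After multiplication by $2k_1-1$, this is holomorphic for $\operatorname{Re}k_1>0$ and positive for $k_1>0$.

For fixed $S$, the admissible $\tau$, if there are any, form an interval $(\tau_1,\tau_2)$. At $\tau=0$ the matrix $A=\mathbf 1-S$ has at least two negative eigenvalues. So the cubic $\det A$ has two roots in $(0,\tau_1]$, counted with multiplicity, and

$$\frac{\det A}\tau=c\,(\tau-\tau_1)(\tau_2-\tau)\Big(1-\frac{\tau_0}\tau\Big),\qquad 0<\tau_0\le\tau_1 .$$

For almost every $S$ we have $\tau_0<\tau_1$, because the mass is finite at $k_1=1$.

The function $\log(1-\tau_0/\tau)$ is increasing and concave, and $-k_2\log\tau$ is decreasing and convex. Also $\det A/\tau\le\det g/\tau\le c$. Thus the hypotheses of Lemma 3 hold on the intervals $(\tau_1,\tau_2)$, with $k=k_1$ and $q=\det A/\tau$.

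Let $f$ be a polynomial that is nonnegative on $[-1,1]^3$. Then $f(t_1,t_2,t_3)$ depends only on $S$, and by §3 its expectation is rational in $k_1$ and regular for $\operatorname{Re}k_1>0$. Lemma 3 shows that this rational function is nonnegative for all $k_1>0$. The Riesz theorem gives $\Pi_\phi$, and Proposition 2 gives (P). ∎
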